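\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}
\title[Sard's theorem for quadratic maps]
{Sard's theorem for quadratic maps\\ on infinite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which $m$ Sard's theorem holds for continuous polynomial maps
of degree two from a separable Hilbert space to $\R^m$. The theorem has long
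been known to fail in degree three, and Lerario, Rizzi and Tiberio expected it
to hold in degree two for every $m$. We prove that it holds exactly when
$m\le 2$. More precisely, for $m\le2$ the critical values of a quadratic map on
any separable Banach space have measure zero, while for $m\ge3$ there is a
quadratic map $\ell^2\to\R^m$, given by compact operators, for which every point
of $\R^m$ is a critical value. For homogeneous maps the theorem holds exactly
when $m\le3$. We also show that the failure can occur on a compact set whose
Kolmogorov widths are $O(n^{-\beta})$ if $\beta<(m-2)/(2m)$, and cannot if
$\beta>(3m-1)/2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a real Banach space and let $f:X\to\R^m$ be a smooth map. We denote
by $\Crit(f)$ the set of points $x\in X$ at which $Df(x)$ is not surjective.
The elements of $f(\Crit(f))$ are the \emph{critical values} of $f$, and $f$
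has the \emph{Sard property} if they form a set of Lebesgue measure zero.
Transversality arguments in finite dimensions rest on the following theorem.

\begin{theorem}[Sard \cite{Sard}]
\label{the:sard}
If $\dim X<\infty$, every $C^\infty$ map $X\to\R^m$ has the Sard property.
\end{theorem}

Smale \cite{Smale} proved a version of Theorem \ref{the:sard} for Fredholm
maps. A map from an infinite-dimensional space to $\R^m$ is never Fredholm, and
for such maps the theorem is false, even if they are polynomial. Examples of
the following kind go back to Kupka \cite{Kupka} and Bonic \cite{Bonic}.

\begin{example}
\label{eg:cubic}
Define $f:\ell^2\to\R$ by
\[
f(x)=\sum_{k\ge1}2^{-k}\bigl(3(kx_k)^2-2(kx_k)^3\bigr).
\]
Every sequence with $x_k\in\{0,1/k\}$ for all $k$ is a critical point of this
cubic polynomial. Hence every number in $[0,1]$ is a critical value.
\end{example}

\subsection{Quadratic maps}
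Affine maps have the Sard property, so the only degree left in doubt is two.

\begin{definition}
A map $f:X\to\R^m$ is \emph{quadratic} if $f(x)=c+Lx+B(x,x)$, where $L$ is
bounded and linear, and $B$ is bounded, symmetric and bilinear. It is
\emph{homogeneous} if $c=0$ and $L=0$. If $X$ is a Hilbert space, the
components of $B$ have the form $\langle A_ix,x'\rangle$ with $A_i$
self-adjoint, and we call $f$ \emph{compact} if all the $A_i$ are compact.
\end{definition}

Example \ref{eg:cubic} depends on the fact that a cubic in one variable can
have two critical values. A real-valued quadratic function has at most one,
since its critical points form an affine subspace on which it is constant.
Maps defined by a fixed number of quadratic polynomials are also unusually
simple in finite dimensions. For instance, the Betti numbers of their fibers
are bounded by a polynomial in the number of variables \cite{Barvinok}.

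In their study of the Sard property on a Hilbert space $H$, Lerario, Rizzi and
Tiberio \cite{LRT} consider the class $\mathcal{P}^m_d(H)$ of polynomial maps
$H\to\R^m$ of degree $d$ whose differential is weakly continuous and locally
Lipschitz. They give counterexamples for all $d\ge3$. In the remark following
their Theorem~B they single out the case $d=2$, and state the expectation that
\emph{every} map in $\mathcal{P}^m_2(H)$ has the Sard property on all of $H$.

In this paper we settle this question for all $m$. The expectation is correct
for $m\le2$, and false for every $m\ge3$.

\subsection{Prior and Related Work}
Bates \cite{Bates} constructed, on every separable infinite-dimensional Banach
space, a $C^\infty$ surjection onto $\R^2$ all of whose points are critical.
These maps are not polynomial.

Positive results have been obtained by finite-dimensional approximation,
following Yomdin \cite{Yomdin83,Yomdin88}. Recall that the \emph{Kolmogorov
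$n$-width} of a compact set $K\subset H$ is
\[
\Omega_n(K)=\inf_{\dim E=n}\ \sup_{x\in K}\operatorname{dist}(x,E),
\]
where $E$ ranges over linear subspaces. By \cite[Theorem A]{LRT}, if
$f\in\mathcal{P}^m_d(H)$ and $\Omega_n(K)=O(q^{-n})$, with $q$ larger than a
constant depending on $d$ and $m$, then $f(\Crit(f)\cap K)$ has measure zero.
For $d\ge3$ this is false when $q$ is close to $1$ \cite[Theorem B]{LRT}.

Much of the interest in these questions comes from the endpoint maps of
sub-Riemannian geometry, see \cite{Agrachev13,LRT,LRT26}. The endpoint map of
a Carnot group of step two is quadratic, and this particular class of quadratic
maps is known to have the Sard property \cite{AGL}.

We study a quadratic map $f$ through the finite-dimensional family of functions
$\omega\cdot f$, $\omega\in\R^m$, a point of view developed by Agrachev
\cite{Agrachev88}. It connects the problem with the failure of Sard's theorem
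for functions of low smoothness, discovered by Whitney \cite{Whitney}. The
closest result of that kind is due to Buczolich \cite{Buczolich}, who
constructed a $C^1$ function of two variables whose tangent planes fill an open
set in the space of planes. Our counterexample needs a function with this
property which also arises from a quadratic map. As in Grinberg's version
\cite{Grinberg} of Whitney's phenomenon, we use a sum of functions of one
variable.

\section{Main Results}

Our main theorem is the following.

\begin{theorem}
\label{the:main}
\begin{enumerate}
\item Let $X$ be a separable Banach space and let $f:X\to\R^m$ be a quadratic
map. If $m\le2$, or if $m=3$ and $f$ is homogeneous, then $f$ has the Sard
property.
\item For every $m\ge3$ there is a compact quadratic map $f:\ell^2\to\R^m$ with
\[
f(\Crit(f))=\R^m .
\]
If $m\ge4$, then $f$ can be chosen homogeneous.
\end{enumerate}
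\end{theorem}

\begin{remark}
The differential of a compact quadratic map is Lipschitz, and it takes weakly
convergent sequences to norm convergent ones. The maps in (2) therefore belong
to the class $\mathcal{P}^m_2(\ell^2)$ of \cite{LRT}.
\end{remark}

\begin{remark}
Part (1) needs no compactness, but separability cannot simply be dropped. On
the non-separable space $\ell^2([0,1])$, every multiple of a basis vector is a
critical point of $x\mapsto(\sum_tx_t^2,\sum_t t\,x_t^2)$, and the
corresponding values fill a sector of the plane.
\end{remark}

Our second theorem shows that in degree two the relevant rate of decay of the
widths is polynomial.

\begin{theorem}
\label{the:width}
\begin{enumerate}
\item Let $m\ge3$ and $0<\beta<(m-2)/(2m)$. There are a compact quadratic map
$f:\ell^2\to\R^m$ and a compact set $K\subset\Crit(f)$ such that
$\Omega_n(K)=O(n^{-\beta})$ and $f(K)$ has non-empty interior.
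\item Let $H$ be an infinite-dimensional Hilbert space, let $f:H\to\R^m$ be a
quadratic map, and let $K\subset H$ be a compact set with
\[
\liminf_{n\to\infty}\ n^{(3m-1)/2}\,\Omega_n(K)=0 .
\]
Then $f(\Crit(f)\cap K)$ has measure zero.
\end{enumerate}
\end{theorem}

\begin{remark}
Unlike the thresholds in Theorem \ref{the:main}, the two exponents in Theorem
\ref{the:width} do not match. We do not know the optimal exponent.
\end{remark}

\section{Mathematical Preliminaries}

\subsection{Some Notation}
We write $\mu$ for Lebesgue outer measure and $\ii$ for $\sqrt{-1}$. The
components of a map to $\R^m$ are numbered $0,\dots,m-1$. A point $x$ is
critical for $f$ if and only if $\omega\cdot Df(x)=0$ for some non-zero
$\omega\in\R^m$, which we call a \emph{multiplier} at $x$.

For $0<\alpha<1$ and a $C^1$ function $\psi$ on $[-1,1]$ we put
\[
\|\psi\|_{1,\alpha}=\sup|\psi|+\sup|\psi'|+
\sup_{\theta\ne\tilde\theta}
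\frac{|\psi'(\theta)-\psi'(\tilde\theta)|}{|\theta-\tilde\theta|^\alpha}.
\]
For $n\ge1$ let
\begin{equation}
\label{eqn:w}
w_n(\theta)=\cos\tfrac{\theta}{2}\,\sin\bigl((n-\tfrac12)\theta\bigr)
=\tfrac12\bigl(\sin n\theta+\sin(n-1)\theta\bigr).
\end{equation}
These functions are $2\pi$-periodic, vanish at $0$ and $\pi$, and satisfy
$|w_n|\le1$, $|w_n'|\le n$ and $|w_n''|\le n^2$. Also $w_1'(0)=1/2$.

\subsection{Homogenization}
To a quadratic map $f(x)=c+Lx+B(x,x)$ with values in $\R^m$ we associate the
homogeneous quadratic map
\[
f^h:X\times\R\to\R^{m+1},\qquad
f^h(x,v)=\bigl(v^2c+vLx+B(x,x),\ v^2\bigr).
\]
If $f$ is compact, so is $f^h$.

\begin{lemma}
\label{lem:hom}
If $y$ is a critical value of $f$, then $\lambda(y,1)$ is a critical value of
$f^h$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
The map $(x,v)\mapsto(vx,v)$ is a diffeomorphism of $X\times(0,\infty)$. Its
composition with $f^h$ is $v^2(f(x),1)$, whose differential has rank at most
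$1+\operatorname{rank}Df(x)$.
\end{proof}

\subsection{Two standard results}
We will use the following facts.

\begin{theorem}[Lusin; see {\cite[Theorem 21.10]{Kechris}}]
\label{the:lusin}
The image of a complete separable metric space under a continuous map to $\R^m$
is Lebesgue measurable.
\end{theorem}

\begin{theorem}[Bihomogeneous B\'ezout bound; see \cite{MS}]
\label{the:bezout}
Consider $n+k$ polynomial equations in $(x,z)\in\C^n\times\C^k$, where the
$j$-th has degree at most $d_j$ in $x$ and at most $e_j$ in $z$. The number of
isolated solutions is at most the coefficient of $U^nV^k$ in
$\prod_j(d_jU+e_jV)$.
\end{theorem}

\section{Proof of Theorem \ref{the:main}}

\subsection{Proof Strategy}
Let $r=m-1$ and normalize a multiplier to $\omega=(1,s)$, $s\in\R^r$. The
function $\omega\cdot f$ has at most one critical value, say $G(s)$. If its
critical point $x(s)$ depends smoothly on $s$, then
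\[
f(x(s))=\bigl(G(s)-s\cdot\nabla G(s),\ \nabla G(s)\bigr).
\]
So critical values of $f$ correspond to tangent hyperplanes to the graph of
$G$.

In infinite dimensions $G$ is in general only partially defined and is not
smooth. An identity relating any two critical points still supplies a
substitute for one derivative, which suffices when $r=1$. This is carried out
in Section \ref{sec:positive}.

For $r\ge2$ one derivative is not enough. In Section \ref{sec:realization} we
show that suitable lacunary series occur as the function $G$ of a compact
quadratic map. In Section \ref{sec:lacunary} we prove that the tangent
hyperplanes of a sum of $r$ such series, with interlaced frequencies, fill an
open set, and that this is stable under perturbation. In the last two
subsections we superpose rescaled copies to obtain all of $\R^m$, and then
homogenize.

\subsection{Targets of small dimension}
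\label{sec:positive}

\begin{lemma}
\label{lem:twopoint}
Let $F$ be a homogeneous quadratic map, and let $\omega,\omega'$ be multipliers
at the critical points $x,x'$. Then $\omega\cdot F(x)=0$, and
\[
(\omega+\omega')\cdot\bigl(F(x')-F(x)\bigr)=(\omega-\omega')\cdot F(x'-x).
\]
\end{lemma}

\begin{proof}
Write $F(x)=B(x,x)$. Since $\omega\cdot B(x,\cdot)=0$, we have
$\omega\cdot F(x)=0$ and $\omega\cdot F(x'-x)=\omega\cdot F(x')$. Likewise
$\omega'\cdot F(x')=0$ and $\omega'\cdot F(x'-x)=\omega'\cdot F(x)$. So both
sides equal $\omega\cdot F(x')-\omega'\cdot F(x)$.
\end{proof}

\begin{proposition}
\label{prop:positive}
A homogeneous quadratic map $F:X\to\R^3$ on a separable Banach space has the
Sard property.
\end{proposition}

\begin{proof}
Let $Z\subset X\times\R^2$ be the closed set of triples $(x,s,t)$ with
$(1,s,t)\cdot DF(x)=0$, and let $Y=\{F(x)\mid(x,s,t)\in Z\}$. Every multiplier
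has a non-zero co-ordinate, so by symmetry it suffices to prove $\mu(Y)=0$. The
set $Y$ is measurable by Theorem \ref{the:lusin}. By Fubini's theorem it is
enough to show, for fixed $p\in\R$ and $q\ne0$, that $y=F_0(x)$ takes a null
set of values on
\[
Z_{p,q}=\{(x,s,t)\in Z\mid F_1(x)=p,\ F_2(x)=q\}.
\]

For two points $(x,s,t)$ and $(x',s',t')$ of $Z_{p,q}$, Lemma
\ref{lem:twopoint} gives
\begin{align*}
2(y'-y)&=(s-s')F_1(x'-x)+(t-t')F_2(x'-x),\\
q(t-t')&=(y'-y)-p(s-s').
\end{align*}
Eliminating $t-t'$, we find a constant $C=C(F,p,q)>0$ with
\[
|y-y'|\le C\bigl(|s-s'|+|y-y'|\bigr)\|x-x'\|^2 .
\]
By separability, $Z_{p,q}$ is a countable union of sets of diameter at most
$(2C)^{-1/2}$. Fix one such set $U$. On $U$ we have
\begin{equation}
\label{eqn:flat}
|y-y'|\le 2C\,\|x-x'\|^2\,|s-s'|\le|s-s'|.
\end{equation}
Hence $y=\varphi(s)$ on $U$, where $\varphi$ is a Lipschitz function, which we
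extend by continuity to the compact set $E=\overline{s(U)}$.

Given $\eps>0$, write $U$ as a union of sets $U_1,U_2,\dots$ of diameter at
most $\eps$, and put $E_k=\overline{s(U_k)}$. By \eqref{eqn:flat}, $\varphi$
is $2C\eps^2$-Lipschitz on each $E_k$. Therefore
\[
\mu\bigl(\varphi(s(U))\bigr)\le
\sum_k2C\eps^2\,\mu\Bigl(E_k\setminus\bigcup_{l<k}E_l\Bigr)
\le2C\eps^2\mu(E).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}\,(1)]
The homogeneous case $m=3$ is Proposition \ref{prop:positive}. If $m=2$, apply
the proposition to $f^h$. By Lemma \ref{lem:hom}, the cone over
$f(\Crit(f))\times\{1\}$ is null in $\R^3$, so $f(\Crit(f))$ is null in $\R^2$.
If $m=1$, there is at most one critical value.
\end{proof}

\subsection{Quadratic maps with prescribed critical values}
\label{sec:realization}
We begin with an explicit instance of the realization of a rational function
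by a symmetric linear pencil, a device familiar from linear systems theory.

\begin{definition}
A \emph{block} is a tuple $(n,c,\kappa,S,\eps)$, where $n\ge1$ is an integer,
$c,\eps>0$, $0<\kappa\le1$ and $S\in\R$. Its \emph{profile} is the function
\[
s\longmapsto c\,w_n\Bigl(2\arctan\frac{s-S}{\kappa}\Bigr),\qquad s\in\R.
\]
\end{definition}

Given a block, put $\gamma=\sqrt{c\eps\kappa}$ and $\sigma=s-S$. For
$u=(u_1,\dots,u_n)\in\C^n=\R^{2n}$ let
\begin{equation}
\label{eqn:Lambda}
\Lambda_s(u)=\Ima\Bigl[2\gamma u_n
-\eps(\kappa-\ii\sigma)\sum_{j+k=n+1}u_ju_k
+\eps(\kappa+\ii\sigma)\sum_{j+k=n}u_ju_k\Bigr],
\end{equation}
where $1\le j,k\le n$ in both sums. This expression is affine in $s$, so
\[
\Lambda_s=P+sQ
\]
for real polynomials $P,Q$ of degree at most two. Here $Q$ is a quadratic form
with $|Q(u)|\le2\eps|u|^2$. The polynomial $P$ is the sum of a linear form of
norm $2\gamma$ and a quadratic form bounded by $2\eps(1+|S|)|u|^2$.

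\begin{lemma}
\label{lem:block}
For every $s\in\R$ the function $\Lambda_s$ has a critical point $u(s)$,
depending smoothly on $s$, such that
\[
|u(s)|^2=\frac{nc\kappa}{\eps\,(\kappa^2+(s-S)^2)}.
\]
Moreover, $\Lambda_s(u(s))$ is the profile of the block, and $Q(u(s))$ is the
derivative of the profile.
\end{lemma}

\begin{proof}
The bracket in \eqref{eqn:Lambda} is holomorphic in $u$. Its derivatives with
respect to $u_n,\dots,u_1$ vanish exactly when
\[
\eps(\kappa-\ii\sigma)u_1=\gamma,\qquad
(\kappa-\ii\sigma)u_k=(\kappa+\ii\sigma)u_{k-1}\quad(2\le k\le n).
\]
Let $\theta=2\arctan(\sigma/\kappa)$. Then
$(\kappa+\ii\sigma)/(\kappa-\ii\sigma)=e^{\ii\theta}$ and
$\kappa/(\kappa-\ii\sigma)=e^{\ii\theta/2}\cos(\theta/2)$. The solution is
\[
u_k(s)=\frac{\gamma\,e^{\ii(k-1)\theta}}{\eps(\kappa-\ii\sigma)},
\]
which has the stated norm. At a critical point, a quadratic polynomial without
constant term equals half its linear part. Hence
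$\Lambda_s(u(s))=\gamma\Ima u_n(s)=c\,w_n(\theta)$. Finally, since $u(s)$ is
critical, $\frac{d}{ds}\Lambda_s(u(s))=Q(u(s))$.
\end{proof}

\begin{proposition}
\label{prop:realization}
Let $(n_\nu,c_\nu,\kappa_\nu,S_\nu,\eps_\nu)$ be blocks indexed by a countably
infinite set $I=I_1\sqcup\dots\sqcup I_r$. Suppose that
\begin{enumerate}
\item[(i)] $\eps_\nu(1+|S_\nu|)\to0$;
\item[(ii)] $\sum_\nu c_\nu\eps_\nu\kappa_\nu<\infty$;
\item[(iii)] the series
$\displaystyle\sum_\nu\frac{n_\nu c_\nu\kappa_\nu}
{\eps_\nu(\kappa_\nu^2+(s-S_\nu)^2)}$
converges locally uniformly for $s\in\R$.
\end{enumerate}
Then the sum $g_i$ of the profiles of the blocks in $I_i$ is a $C^1$ function.
There are a compact quadratic map $f:\ell^2\to\R^{r+1}$ and a continuous map
$x:\R^r\to\Crit(f)$ such that
\begin{equation}
\label{eqn:legendre}
f(x(s_1,\dots,s_r))=
\Bigl(\sum_{i=1}^r\bigl(g_i(s_i)-s_ig_i'(s_i)\bigr),\
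g_1'(s_1),\dots,g_r'(s_r)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Identify $\ell^2$ with the real Hilbert sum $\bigoplus_\nu\C^{n_\nu}$, and
define
\[
f_0=\sum_{\nu\in I}P_\nu(u_\nu),\qquad
f_i=\sum_{\nu\in I_i}Q_\nu(u_\nu)\quad(1\le i\le r).
\]
The quadratic parts are given by block diagonal operators whose blocks are
finite-dimensional and, by (i), tend to zero in norm. These operators are
therefore compact. The linear part of $f_0$ is bounded by (ii).

Let $x(s_1,\dots,s_r)$ have the component $u_\nu(s_i)$ for $\nu\in I_i$. By
(iii) and Lemma \ref{lem:block}, this defines a continuous map to $\ell^2$. The
differential of $f_0+\sum_is_if_i$ at this point vanishes on every summand
$\C^{n_\nu}$, and so it is zero. Thus the point is critical for $f$.

The series $\sum_{\nu\in I_i}P_\nu(u_\nu(s))$ and
$\sum_{\nu\in I_i}Q_\nu(u_\nu(s))$ converge locally uniformly, by (i)--(iii)
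and the Cauchy--Schwarz inequality. By Lemma \ref{lem:block}, it follows that
$g_i$ is $C^1$ and that these sums are $g_i-sg_i'$ and $g_i'$ respectively.
This gives \eqref{eqn:legendre}.
\end{proof}

\subsection{Critical values of interlaced lacunary series}
\label{sec:lacunary}
Fix an integer $r\ge2$ and a number $\alpha$ with
\[
0<\alpha<\frac{r-1}{r+1}.
\]
The upper bound says that $r(1-\alpha)>1+\alpha$. We can therefore choose an
integer $N\ge5$ with
\begin{equation}
\label{eqn:N}
N^{1-\alpha}\ge2,\qquad N^{r(1-\alpha)-(1+\alpha)}\ge3000.
\end{equation}
For $j>r$ put
\[
n_j=N^j,\qquad\eta_j=N^{-\alpha j},\qquad a_j=\frac{\eta_j}{n_j},\qquad
\rho_j=\frac{N^{r(1-\alpha)}}{48\,n_j}.
\]
Note that $\sum_{j>r}\rho_j<1/100$. For $1\le i\le r$ define
\begin{equation}
\label{eqn:W}
W_i=\eta_{r+i}\,w_1+\sum_{j>r,\ j\equiv i\ (\mathrm{mod}\ r)}a_j\,w_{n_j}.
\end{equation}
Each $W_i$ is a $2\pi$-periodic $C^1$ function with $W_i(\pi)=0$. Its
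derivative is $\alpha$-H\"older, because
$\sum_j\min(2\eta_j,\eta_jn_jt)=O(t^\alpha)$ for $t>0$.

\begin{proposition}
\label{prop:lacunary}
There is $\delta>0$ with the following property. If
$\|\psi_i\|_{1,\alpha}\le\delta$ for $1\le i\le r$, then there are
$\vartheta_1,\dots,\vartheta_r\in(-1,1)$ with
\[
(W_i+\psi_i)'(\vartheta_i)=0\quad(1\le i\le r),\qquad
\sum_{i=1}^r(W_i+\psi_i)(\vartheta_i)=0 .
\]
\end{proposition}

The proof adjusts the $r$ variables in turn. Each step first moves one
variable so as to correct the sum. It then uses the next oscillation to make
the derivative smaller, at the cost of an error in the sum which the following
variable is able to correct.

\begin{proof}
Let
\[
\delta=\min\Bigl(\frac{1}{16N^r},\ \frac{\eta_{2r}}{8},\
\frac{\eta_{r+1}\rho_{r+1}}{8r}\Bigr).
\]
For $j>r$, let $i\in\{1,\dots,r\}$ be congruent to $j$ modulo $r$, and put
\[
F_j=\psi_i+\eta_{r+i}\,w_1+
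\sum_{r<l<j,\ l\equiv j\ (\mathrm{mod}\ r)}a_l\,w_{n_l}.
\]
Then $F_{j+r}=F_j+a_jw_{n_j}$, and $F_j\to W_i+\psi_i$ in $C^1([-1,1])$ as
$j\to\infty$ in the residue class of $i$.

By \eqref{eqn:N},
\[
|(F_j-\psi_i)''|\le1+\sum_{l\le j-r}N^{(1-\alpha)l}
\le3N^{(1-\alpha)(j-r)}=\frac{\eta_j}{16\rho_j}.
\]
Also $\delta\rho_j^\alpha\le\delta N^r\eta_j\le\eta_j/16$. Hence, for
$\theta,\tilde\theta\in[-1,1]$,
\begin{equation}
\label{eqn:osc}
|\theta-\tilde\theta|\le\rho_j\quad\Longrightarrow\quad
|F_j'(\theta)-F_j'(\tilde\theta)|\le\eta_j/8 .
\end{equation}

We construct numbers $\theta_j$, $j>r$, such that, with
$e_j=\sum_{l=j}^{j+r-1}F_l(\theta_l)$,
\begin{enumerate}
\item[(a$_j$)] $|F_j'(\theta_j)-\eta_j/2|\le\eta_j/8$;
\item[(b$_j$)] $|e_j|\le\eta_j\rho_j/8$;
\item[(c$_j$)] $|\theta_{j+r}-\theta_j|\le\rho_j$.
\end{enumerate}
Start with $\theta_{r+1}=\dots=\theta_{2r}=0$. Since $w_1(0)=0$ and
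$w_1'(0)=1/2$, the choice of $\delta$ gives (a$_{r+1}$), \dots, (a$_{2r}$) and
(b$_{r+1}$).

Suppose that $\theta_l$ has been chosen and satisfies (a$_l$) for $r<l<j+r$,
that (b$_j$) holds, and that (c$_l$) holds for $r<l<j$. Then the interval
$J=[\theta_j-\rho_j,\theta_j+\rho_j]$ lies in $[-1/100,1/100]$. By (a$_j$) and
\eqref{eqn:osc},
\begin{equation}
\label{eqn:slope}
\eta_j/4\le F_j'\le3\eta_j/4\quad\text{on }J.
\end{equation}
By (b$_j$) and the intermediate value theorem, there is $\theta^*$ with
\[
|\theta^*-\theta_j|\le\rho_j/2,\qquad F_j(\theta^*)=F_j(\theta_j)-e_j .
\]

Let $J^*=[\theta^*,\theta^*+7/n_j]$. By \eqref{eqn:N} we have
$7/n_j\le\rho_j/2$, so $J^*\subset J$. The interval $J^*$ contains a full
period of $\cos((n_j-\frac12)\theta)$. At a point of $J^*$ where this cosine
equals $\pm1$, formula \eqref{eqn:w} gives
\[
\pm w_{n_j}'(\theta)=(n_j-\tfrac12)\cos\tfrac\theta2\ge\tfrac78n_j .
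\]
Together with \eqref{eqn:slope}, this shows that
$F_{j+r}'=F_j'+a_jw_{n_j}'$ takes on $J^*$ both a negative value and a value
greater than $\eta_j$. Choose $\theta_{j+r}\in J^*$ with
$F_{j+r}'(\theta_{j+r})=\eta_{j+r}/2$. Then (a$_{j+r}$) and (c$_j$) hold.
Furthermore,
\begin{align*}
e_{j+1}&=e_j-F_j(\theta_j)+F_{j+r}(\theta_{j+r})\\
&=F_j(\theta_{j+r})-F_j(\theta^*)+a_jw_{n_j}(\theta_{j+r}).
\end{align*}
So, by \eqref{eqn:slope} and \eqref{eqn:N},
\[
|e_{j+1}|\le\frac{3\eta_j}{4}\cdot\frac{7}{n_j}+a_j\le7a_j
\le\frac{N^{r(1-\alpha)-(1+\alpha)}}{384}\,a_j
=\frac{\eta_{j+1}\rho_{j+1}}{8}.
\]
This is (b$_{j+1}$), and the induction is complete.

By (c$_j$), the numbers $\theta_j$ with $j\equiv i\pmod r$ converge to a point
$\vartheta_i\in[-1/100,1/100]$. Passing to the limit in (a$_j$) and (b$_j$)
proves the proposition.
\end{proof}

\subsection{The Inhomogeneous Case}
Take $r=2$ and $\alpha=1/4$ in Section \ref{sec:lacunary}. By a \emph{term} of
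$W_i$ we mean one of the summands $b\,w_n$ in \eqref{eqn:W}. For every term,
$nb$ is one of the numbers $\eta_j$, and each $j$ arises from at most two
terms. In particular $\sum\sqrt{nb}<\infty$, the sum being over all terms.

For every integer $l\ge1$ and every term $b\,w_n$ of $W_i$, we place in $I_i$
the block
\[
(n,c,\kappa,S,\eps)=\bigl(n,\ l^2b,\ 2^{-l},\ 2l,\ l^{-2}\sqrt{nb}\,\bigr).
\]
For this block,
\[
\eps(1+|S|)\le\frac{3\sqrt{nb}}{l},\qquad
c\eps\kappa\le2^{-l}\sqrt{nb},\qquad
\frac{nc\kappa}{\eps}=l^42^{-l}\sqrt{nb}.
\]
For $s$ in a bounded set, $4^{-l}+(s-2l)^2$ is bounded below by a positive
constant independent of $l$. So the hypotheses of Proposition
\ref{prop:realization} hold. We obtain a compact quadratic map
$f:\ell^2\to\R^3$ satisfying \eqref{eqn:legendre}, with
\[
g_i(s)=\sum_{l\ge1}l^2\,W_i\bigl(2\arctan(2^l(s-2l))\bigr),\qquad i=1,2.
\]

\begin{proposition}
\label{prop:three}
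Every point of $\R^3$ is a critical value of $f$.
\end{proposition}

\begin{proof}
Let $y=(y_0,y_1,y_2)\in\R^3$. Let $l$ be a large integer, and put
\[
s(\theta)=2l+2^{-l}\tan(\theta/2),\qquad|\theta|\le1 .
\]
For $k\ne l$ we have $|s(\theta)-2k|\ge1$, and
\[
2\arctan\bigl(2^k(s(\theta)-2k)\bigr)\equiv\pi-\chi_k(\theta)\pmod{2\pi},
\qquad
\chi_k(\theta)=2\arctan\frac{2^{-k}}{s(\theta)-2k}.
\]
It follows that
\begin{equation}
\label{eqn:local}
g_i(s(\theta))-y_is(\theta)-\frac{y_0}{2}
=l^2\bigl(W_i(\theta)+\psi_i(\theta)\bigr),
\end{equation}
where
\[
\psi_i(\theta)=\frac1{l^2}\Bigl(\sum_{k\ne l}k^2\,W_i(\pi-\chi_k(\theta))
-y_is(\theta)-\frac{y_0}{2}\Bigr).
\]

The function $\chi_k$ and its first two derivatives are $O(2^{-k})$ on
$[-1,1]$, uniformly in $l$. Since $W_i(\pi)=0$, and $W_i'$ is bounded and
$\alpha$-H\"older, this gives
$\|W_i(\pi-\chi_k)\|_{1,\alpha}=O(2^{-k})$. Consequently
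\[
\|\psi_i\|_{1,\alpha}\le\frac{C(1+l|y|)}{l^2},
\]
with $C$ independent of $l$ and $y$. For large $l$, Proposition
\ref{prop:lacunary} applies and provides $\vartheta_1,\vartheta_2$. Put
$s_i=s(\vartheta_i)$. As $s'(\theta)\ne0$, equation \eqref{eqn:local} yields
\[
g_1'(s_1)=y_1,\qquad g_2'(s_2)=y_2,\qquad
\sum_{i=1}^2\bigl(g_i(s_i)-y_is_i\bigr)=y_0 .
\]
By \eqref{eqn:legendre}, $y$ is the value of $f$ at the critical point
$x(s_1,s_2)$.
\end{proof}

For $m>3$, the map $(x,v)\mapsto(f(x),v)$ on
$\ell^2\times\R^{m-3}\cong\ell^2$ is a compact quadratic map for which every
point of $\R^m$ is a critical value. This proves the first assertion of Theorem
\ref{the:main}\,(2).

\subsection{The Homogeneous Case}
\begin{proof}[End of the proof of Theorem \ref{the:main}]
Let $m\ge4$, and let $f:\ell^2\to\R^{m-1}$ be a compact quadratic map with
$f(\Crit(f))=\R^{m-1}$. By Lemma \ref{lem:hom}, the critical values of $f^h$
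contain the open half-space on which the last co-ordinate is positive. Let
$T_1,\dots,T_{2m}$ be orthogonal maps carrying this half-space to the $2m$
half-spaces $\{\pm y_i>0\}$, and define
\[
F(z_1,\dots,z_{2m})=\sum_{k=1}^{2m}T_kf^h(z_k),\qquad z_k\in\ell^2\times\R .
\]
This is a compact homogeneous quadratic map on a separable Hilbert space. Since
$f^h$ and $Df^h$ vanish at the origin, the point $(0,\dots,z_k,\dots,0)$ is
critical for $F$ whenever $z_k$ is critical for $f^h$, and its image is
$T_kf^h(z_k)$. So every non-zero point of $\R^m$ is a critical value of $F$,
and so is $0=F(0)$.
\end{proof}

\section{Bounds in terms of Kolmogorov widths}
\label{sec:width}

\subsection{Failure under polynomial decay}
\begin{proof}[Proof of Theorem \ref{the:width}\,(1)]
Let $r=m-1$, so that $(r-1)/(r+1)=(m-2)/m$. Choose $\alpha$ with
$2\beta<\alpha<(m-2)/m$, and let $W_1,\dots,W_r$ be as in \eqref{eqn:W}. For
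every term $b\,w_n$ of $W_i$, place in $I_i$ the block
\[
(n,c,\kappa,S,\eps)=\bigl(n,\ b,\ 1,\ 0,\ (nb)^{1-2\beta/\alpha}\bigr).
\]
If $nb=\eta_j$, then by Lemma \ref{lem:block} the critical point of this block
satisfies
\begin{equation}
\label{eqn:size}
|u(s)|^2\le(nb)^{2\beta/\alpha}=N^{-2\beta j}\qquad(s\in\R).
\end{equation}
The numbers $\eps$ also decay geometrically in $j$, so Proposition
\ref{prop:realization} applies, with $g_i(\tan(\theta/2))=W_i(\theta)$. Let
$K=x([-1,1]^r)$, a compact subset of $\Crit(f)$.

If $y\in\R^m$ is close to $0$, then Proposition \ref{prop:lacunary} applies to
$\psi_i(\theta)=-y_i\tan(\theta/2)-y_0/r$. With
$s_i=\tan(\vartheta_i/2)\in[-1,1]$, formula \eqref{eqn:legendre} gives
$f(x(s_1,\dots,s_r))=y$. Hence $f(K)$ is a neighborhood of $0$.

The summands $\C^{n_\nu}$ with $n_\nu\le N^j$ span a subspace of real dimension
at most $2r+4N^j$. By \eqref{eqn:size}, every point of $K$ is within
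$O(N^{-\beta j})$ of this subspace. Thus $\Omega_n(K)=O(n^{-\beta})$.
\end{proof}

\subsection{Validity under polynomial decay}
As in \cite{Yomdin88,LRT}, we need a bound on the nearly critical values of a
map in finite dimension $n$. The bound of \cite{LRT} is exponential in $n$. In
degree two it can be made polynomial, because the relevant equations become
linear in $x$ once a few multipliers are fixed. The same observation underlies
the algorithms of Grigoriev and Pasechnik \cite{GP}.

\begin{proposition}
\label{prop:near}
Let $n\ge1$, $R\ge1$ and $0<\eps\le1$, and let $h:\R^n\to\R^m$ be a quadratic
map with $\|Dh(x)\|\le R(1+|x|)$ for all $x$. Let $V$ be the set of
$y\in\R^m$ for which there are $x\in\R^n$ and a unit vector $\omega\in\R^m$
with
\[
|x|\le R,\qquad|y-h(x)|\le R\eps,\qquad|Dh(x)^T\omega|\le R\eps .
\]
Then $\mu(V)\le Cn^{3m-1}\eps$, where $C$ depends only on $m$ and $R$.
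\end{proposition}

\begin{proof}
All constants $C$ below depend only on $m$ and $R$. By symmetry it suffices to
bound the part $V_0$ of $V$ for which $\omega_0$ is a co-ordinate of $\omega$
of largest modulus. After rescaling we then have $\omega=(1,t)$ with
$t\in[-1,1]^{m-1}$, and $|Dh(x)^T\omega|\le\sqrt m\,R\eps$.

For arbitrary $t\in\R^{m-1}$ put $\omega=(1,t)$, and let $M(t)$ be the Hessian
matrix of $\omega\cdot h$. Define a polynomial map $\Psi=(\Psi',\Psi'')$ from
$\R^n\times\R^{m-1}\times\R^m$ to $\R^n\times\R^{m-1}$ by
\begin{align*}
\Psi'(x,t,\lambda)&=x+\eps^{-2}M(t)Dh(x)^T\omega-\eps^{-1}Dh(x)^T\lambda,\\
\Psi''_i(x,t,\lambda)&=t_i+\eps^{-2}\langle\nabla h_i(x),Dh(x)^T\omega\rangle
\qquad(1\le i\le m-1).
\end{align*}
By Theorem \ref{the:sard}, $\Psi$ has a regular value $(a,b)$ in the unit
ball. The set $\Gamma=\Psi^{-1}(a,b)$ is empty or a smooth manifold of
dimension $m$.

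For $y\in V_0$, the coercive function
\[
(x,t)\longmapsto
\eps^{-2}|Dh(x)^T\omega|^2+\eps^{-2}|y-h(x)|^2+|x-a|^2+|t-b|^2
\]
has minimum at most $C$. Let $(x,t)$ be a minimizer and put
$\lambda=(y-h(x))/\eps$. The vanishing of the gradient says precisely that
$(x,t,\lambda)\in\Gamma$. Hence $V_0\subset\Phi(\Gamma_0)$, where
$\Phi(x,t,\lambda)=h(x)+\eps\lambda$ and
\[
\Gamma_0=\{(x,t,\lambda)\in\Gamma\ \mid\ |(x,t,\lambda)|\le C,\
|Dh(x)^T\omega|\le C\eps\}.
\]
On $\Gamma_0$ we have $\|D\Phi\|\le C$ and $|D\Phi^T\omega|\le C\eps$, while
$|\omega|\ge1$. So the Jacobian of $\Phi|_\Gamma$ is at most $C\eps$ there,
and the area formula gives
\[
\mu(V_0)\le C\eps\operatorname{vol}_m(\Gamma_0).
\]

To bound the volume, consider the $\binom{n+2m-1}{m}$ projections $\pi$ onto
$m$ of the co-ordinates. By the Cauchy--Binet formula, the absolute values of
the Jacobians of the maps $\pi|_\Gamma$ sum to at least $1$ at every point. A
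point of $\Gamma\cap\pi^{-1}(v)$ at which the Jacobian of $\pi|_\Gamma$ is
non-zero is a non-degenerate solution of the square system $\Psi=(a,b)$,
$\pi=v$. In particular it is isolated among the complex solutions.

In the two groups of variables $x$ and $(t,\lambda)$, the first $n$ equations
of this system have bidegree at most $(1,2)$, and the other $2m-1$ have
bidegree at most $(2,2)$. By Theorem \ref{the:bezout} there are at most
$4^{2m-1}\binom{n+2m-1}{2m-1}$ isolated solutions. Since
$\pi(\Gamma_0)\subset[-C,C]^m$, the area formula gives
\[
\operatorname{vol}_m(\Gamma_0)\le
C\binom{n+2m-1}{m}\binom{n+2m-1}{2m-1}\le Cn^{3m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:width}\,(2)]
Write $f(x)=c+Lx+B(x,x)$, with components
$c_i+\langle b_i,x\rangle+\langle A_ix,x\rangle$. Implied constants will
depend only on $f$ and $K$. Let $\Omega_n(K)<\tau\le1$, and let $E$ be an
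$n$-dimensional subspace with $\operatorname{dist}(x,E)\le\tau$ for all
$x\in K$. Put
\[
E'=E+\sum_iA_iE+\sum_i\R b_i,
\]
so that $\dim E'\le(m+1)n+m$. Let $E''$ be the orthogonal complement of $E$ in
$E'$, and define $h:E\oplus E''\to\R^m$ by $h(\xi_1,\xi_2)=f(\xi_1+\tau\xi_2)$.

Let $x\in\Crit(f)\cap K$, with unit multiplier $\omega$. Decompose
$x=x_1+x_2+x_3$ with $x_1\in E$, $x_2\in E''$ and $x_3\perp E'$. Then
$\|x_2\|,\|x_3\|\le\tau$, and the point $\xi=(x_1,x_2/\tau)$ has norm $O(1)$.
By the choice of $E'$ we have $Lx_3=0$ and $B(x_3,E)=0$. Therefore
\[
f(x)-h(\xi)=2B(x_2,x_3)+B(x_3,x_3)=O(\tau^2).
\]
Moreover, the linear form $\omega\cdot Df(x_1+x_2)=-2\,\omega\cdot B(x_3,\cdot)$
vanishes on $E$ and has norm $O(\tau)$. Hence $|Dh(\xi)^T\omega|=O(\tau^2)$.

Proposition \ref{prop:near} now applies with $\eps=\tau^2$ and with $R$
depending only on $f$ and $K$. Letting $\tau$ decrease to $\Omega_n(K)$, we
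obtain
\[
\mu\bigl(f(\Crit(f)\cap K)\bigr)=O\bigl(n^{3m-1}\Omega_n(K)^2\bigr)
\]
for all large $n$. By hypothesis, the right-hand side tends to zero along a
subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agrachev88}
A.~A. Agrachev, \emph{Topology of quadratic maps and Hessians of smooth maps},
J. Soviet Math. \textbf{49} (1990), 990--1013.

\bibitem{Agrachev13}
A.~A. Agrachev, \emph{Some open problems}, Geometric control theory and
sub-Riemannian geometry, Springer INdAM Ser. 5, Springer, 2014, 1--13.

\bibitem{AGL}
A.~A. Agrachev, A.~Gentile and A.~Lerario, \emph{Geodesics and horizontal-path
spaces in Carnot groups}, Geom. Topol. \textbf{19} (2015), 1569--1630.

\bibitem{Barvinok}
A.~I. Barvinok, \emph{On the Betti numbers of semialgebraic sets defined by few
quadratic inequalities}, Math. Z. \textbf{225} (1997), 231--244.

\bibitem{Bates}
S.~M. Bates, \emph{On smooth rank-1 mappings of Banach spaces onto the plane},
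J. Differential Geom. \textbf{37} (1993), 729--733.

\bibitem{Bonic}
R.~Bonic, \emph{A note on Sard's theorem in Banach spaces},
Proc. Amer. Math. Soc. \textbf{17} (1966), 1218.

\bibitem{Buczolich}
Z.~Buczolich, \emph{Functions of two variables with large tangent plane sets},
J. Math. Anal. Appl. \textbf{220} (1998), 562--570.

\bibitem{GP}
D.~Grigoriev and D.~V. Pasechnik, \emph{Polynomial-time computing over
quadratic maps I: sampling in real algebraic sets}, Comput. Complexity
\textbf{14} (2005), 20--52.

\bibitem{Grinberg}
E.~L. Grinberg, \emph{On the smoothness hypothesis in Sard's theorem},
Amer. Math. Monthly \textbf{92} (1985), 733--734.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics 156, Springer, 1995.

\bibitem{Kupka}
I.~Kupka, \emph{Counterexample to the Morse--Sard theorem in the case of
infinite-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{16} (1965),
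954--957.

\bibitem{LRT}
A.~Lerario, L.~Rizzi and D.~Tiberio, \emph{Sard properties for polynomial maps
in infinite dimension}, arXiv:2407.02296.

\bibitem{LRT26}
A.~Lerario, L.~Rizzi and D.~Tiberio, \emph{A sub-Riemannian endpoint map with
no regular values}, arXiv:2609.05991.

\bibitem{MS}
A.~Morgan and A.~Sommese, \emph{A homotopy for solving general polynomial
systems that respects $m$-homogeneous structures}, Appl. Math. Comput.
\textbf{24} (1987), 101--113.

\bibitem{Sard}
A.~Sard, \emph{The measure of the critical values of differentiable maps},
Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{Smale}
S.~Smale, \emph{An infinite dimensional version of Sard's theorem},
Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Whitney}
H.~Whitney, \emph{A function not constant on a connected set of critical
points}, Duke Math. J. \textbf{1} (1935), 514--517.

\bibitem{Yomdin83}
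Y.~Yomdin, \emph{The geometry of critical and near-critical values of
differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{Yomdin88}
Y.~Yomdin, \emph{Approximational complexity of functions}, Geometric aspects of
functional analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988,
21--43.

\end{thebibliography}
\end{document}
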